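\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\title{A short proof that Brownian motion can feel the shape of a drum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gross (2020) proved that a process on the $d$-dimensional torus whose step density has distinct Fourier coefficients can reconstruct, up to translation, any open set with a null boundary. We give a short and self-contained proof of this theorem. A polynomial in the transition operator isolates one frequency at a time, and the products of Fourier coefficients obtained in this way tell us how far any candidate is from being a translate of the scenery. The proof applies without change to all Borel sceneries.

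\medskip
\noindent\textbf{Keywords}: Scenery reconstruction problem; spectral projection; Brownian motion.
\end{abstract}

\section{Introduction}

\subsection{Background}

A particle wanders randomly through a space on which an unknown function $f$, the \emph{scenery}, is written. We never see its position $X_t$, only the value $f(X_t)$. The scenery reconstruction problem is to recover $f$ from this trace.

Much of the work on the problem concerns colorings of $\Z$; see for example \cite{BK}. For periodic colorings, that is, for colorings of a cycle, Matzinger and Lember \cite{ML} showed that reconstruction is possible whenever the step distribution of the walk has distinct Fourier coefficients. Finucane, Tamuz and Yaari \cite{FTY} studied when this condition is necessary on finite Abelian groups, and Hildebrand \cite{Hil} considered non-Abelian groups. A model on the real line was treated by Matzinger and Popov \cite{MP}.

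Gross \cite{Gross} carried the Fourier criterion over to the torus $\T^d=(\R/2\pi\Z)^d$, in the following setting. The process $X_t$ has stationary independent increments, which are independent of its arbitrary starting point $X_0$. An increment over a time $t>0$ has law
\[
D_t=\beta_t\delta+(1-\beta_t)\gamma_t,
\]
where $\delta$ is the unit mass at $0$ and $\gamma_t$ is a probability density. The process that never moves is excluded; since $\beta_{s+t}=\beta_s\beta_t$, this means that $\beta_t<1$ for all $t>0$.

\begin{defn}
The process $X_t$ \emph{reconstructs} a family $\mathcal F$ of functions on $\T^d$ if there is a single map $A$ from traces to functions with the following property. For each $f\in\mathcal F$, almost surely, $A\big((f(X_t))_{t\ge0}\big)$ agrees almost everywhere with $f(\cdot+\theta)$ for some $\theta\in\T^d$. If the output is also allowed to be $f(\theta-\cdot)$, we speak of reconstruction \emph{up to reflections}.
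\end{defn}

\begin{thm}[{\cite[Theorem 5]{Gross}}]\label{thm:gross}
Suppose that $\gamma_t\in\mathrm L^2(\T^d)$ for all $t>0$, and that for some $t_0$ the numbers $\hat\gamma_{t_0}(k)$, $k\in\Z^d$, are distinct and nonzero. Then $X_t$ reconstructs the indicators of open sets whose boundary has measure $0$.
\end{thm}

The only proof we know of is the original one. After estimating the correlations of the trace, it has four stages. An induction removes the contribution of the atom. A holomorphic argument finds times $t_1,\ldots,t_n$ at which all products $\prod_i\hat\gamma_{t_i}(k_i)$ are distinct. An infinite Vandermonde matrix is shown to be injective, using explicit inverses of its blocks and recurrence of rotations. Finally, the set is approximated by maximal subsets of finer and finer grids.

\subsection{Results}

We give a proof that needs none of these four stages. It also makes no use of the regularity of the scenery or of the assumption $\gamma_t\in\mathrm L^2$, so we state the result without them.

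\begin{thm}[General reconstruction]\label{thm:general}
Suppose that for some $t_0>0$ the numbers $\hat\gamma_{t_0}(k)$, $k\in\Z^d$, are distinct and nonzero. Then $X_t$ reconstructs the family of all Borel functions $f:\T^d\to\R$, using only the samples $f(X_{jt_0})$, $j=0,1,2,\ldots$
\end{thm}

Theorem \ref{thm:gross} is a special case. The symmetric theorem and the Brownian corollary of \cite{Gross} extend in the same way.

\begin{thm}[Symmetric reconstruction]\label{thm:symmetric}
Let $d=1$. Suppose that for some $t_0>0$ the density $\gamma_{t_0}$ is even and the numbers $\hat\gamma_{t_0}(k)$, $k\ge0$, are distinct and nonzero. Then $X_t$ reconstructs all Borel functions up to reflections.
\end{thm}

\begin{cor}\label{cor:brownian}
Brownian motion on $\T^d$ with a drift whose coordinates are rationally independent reconstructs all Borel functions. Brownian motion on $\T$ without drift does so up to reflections.
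\end{cor}

The idea is to write a correlation of the trace as a multilinear expression in powers of the transition operator $P$. Each power can then be replaced, independently of the others, by any limit of polynomials in $P$. The atom of $D_t$ merely adds a multiple of the identity to $P$, and polynomials absorb it. Because the arguments are treated separately, products of eigenvalues never have to be told apart. To single out one eigenvalue we use the following fact.

\begin{lem}[Isolating polynomials]\label{lem:poly}
Let $(z_j)$ be a sequence of complex numbers tending to $0$, and let $w\ne0$. There are polynomials $p_N$ such that $p_N(w)=1$ and
\[
\sup_{j:\,z_j\ne w}|p_N(z_j)|\to0\qquad\text{as }N\to\infty.
\]
\end{lem}

The individual ingredients have precedents. The use of temporal correlations is due to Matzinger and Lember \cite{ML}, and is also the basis of \cite{Gross}. The products of Fourier coefficients in Proposition \ref{prop:products} appear, for finite groups, in the appendix of \cite{FTY}. That they determine a function up to translation is a classical theorem on higher-order autocorrelations \cite{AK,CW} (see also \cite{JK}). We do not quote it, but prove it by recovering a maximum over an orbit from moments, as in Barvinok \cite{Bar}, and turning that maximum into a distance, as in the max filtering of Cahill, Iverson, Mixon and Packer \cite{CIMP}. The polynomials of Lemma \ref{lem:poly} are those of the familiar power method with deflation, and the link between invariant events and harmonic functions in Proposition \ref{prop:averages} goes back to Blackwell \cite{Bla}. Our contribution is to combine these into a direct proof.

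The whole proof of Theorem \ref{thm:general} is in Section \ref{sec:general}, apart from the three-line proof of Lemma \ref{lem:poly} in Section \ref{sec:poly}. Sections \ref{sec:symmetric} and \ref{sec:brownian}, on Theorem \ref{thm:symmetric} and Corollary \ref{cor:brownian}, are not needed for it. Besides basic Fourier series, we use only two textbook results \cite{Dur}. One is Birkhoff's theorem, that the averages of a bounded stationary sequence converge almost surely. The other is L\'evy's theorem, that $\E[Z\mid Y_0,\ldots,Y_j]\to Z$ almost surely when $Z$ is a bounded measurable function of $(Y_0,Y_1,\ldots)$.

\section{General reconstruction}\label{sec:general}

\subsection{Notation and the transition operator}

Integrals, densities and the $\mathrm L^2$ norm $\norm{\cdot}$ all refer to the uniform probability measure on $\T^d$. We put $e_k(x)=e^{ik\cdot x}$ and $\hat g(k)=\int g\,e_{-k}$. For a density this is the expectation of $e_{-k}$, so $\hat\gamma_t$ has the same meaning as in \cite{Gross}. Let $\Pi_kg=\hat g(k)e_k$ be the projection onto $e_k$.

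Write $\beta=\beta_{t_0}$ and $\gamma=\gamma_{t_0}$. The random walk $Y_j=X_{jt_0}$ preserves the uniform measure and has transition operator
\[
P=\beta I+(1-\beta)K,\qquad\text{where}\quad Kg(x)=\int g(x+y)\gamma(y)\,dy.
\]
We have $Ke_l=\hat\gamma(-l)e_l$. These eigenvalues are distinct and nonzero by assumption, and they tend to $0$ by the Riemann--Lebesgue lemma. Apply Lemma \ref{lem:poly} to them, with $w=\hat\gamma(-k)$. The operator $p_N(K)-\Pi_k$ is diagonal in the orthonormal basis $(e_l)$, and its entries tend to $0$ uniformly. Since $K=(P-\beta I)/(1-\beta)$, we conclude that
\begin{equation}\label{eq:projection}
\text{each $\Pi_k$ is a limit, in operator norm, of polynomials in $P$.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:general}}

Composing the scenery and its trace with a fixed homeomorphism $\R\to(0,1)$, we may assume that $0\le f\le1$. For $n\ge1$ and bounded operators $B_1,\ldots,B_n$ on $\mathrm L^2(\T^d)$, define
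\[
[B_1,\ldots,B_n]=\int f\cdot B_1\Big(f\cdot B_2\big(\cdots f\cdot B_nf\big)\Big).
\]
This bracket is linear in each argument and is at most $\prod_i\norm{B_i}$ in absolute value, so it is continuous in operator norm. For integers $m_1,\ldots,m_n\ge0$, the Markov property expresses the \emph{temporal correlation} as a bracket:
\begin{equation}\label{eq:temporal}
T_n(\boldsymbol m):=\E_{Y_0\sim U(\T^d)}\big[f(Y_0)f(Y_{m_1})\cdots f(Y_{m_1+\cdots+m_n})\big]=[P^{m_1},\ldots,P^{m_n}].
\end{equation}

\begin{prop}\label{prop:averages}
For any law of $Y_0$, almost surely, for all $n$ and $\boldsymbol m$,
\[
\frac1N\sum_{j=0}^{N-1}f(Y_j)f(Y_{j+m_1})\cdots f(Y_{j+m_1+\cdots+m_n})\longrightarrow T_n(\boldsymbol m).
\]
\end{prop}

\begin{proof}
There are countably many $\boldsymbol m$, so fix one. Let $Z$ be either the $\limsup$ or the $\liminf$ of the averages, and let $u(x)$ be its expectation when $Y_0=x$. Since $Z$ is unchanged by shifting the path, $\E[Z\mid Y_0,\ldots,Y_j]=u(Y_j)$. The case $j=1$ gives $u=Pu$, that is, $u=Ku$ at every point. Hence $\hat u(k)=\hat\gamma(-k)\hat u(k)$. For $k\ne0$ we have $\hat\gamma(-k)\ne\hat\gamma(0)=1$, so $u$ equals a constant $c$ almost everywhere, and then $u=Ku=c$ everywhere. By L\'evy's theorem, $Z=c$ almost surely, whatever the law of $Y_0$. To identify $c$, take $Y_0$ uniform. The averages then have mean $T_n(\boldsymbol m)$ and converge by Birkhoff's theorem, so $c=T_n(\boldsymbol m)$ by bounded convergence.
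\end{proof}

Thus the trace reveals all the $T_n(\boldsymbol m)$, and the rest of the argument is deterministic. Call a number \emph{known} if it is obtained from the $T_n(\boldsymbol m)$ by a rule that does not depend on $f$. Linear combinations and limits of known numbers are known.

\begin{prop}\label{prop:products}
If $a_0,\ldots,a_n\in\Z^d$ sum to $0$, then $\hat f(a_0)\hat f(a_1)\cdots\hat f(a_n)$ is known.
\end{prop}

\begin{proof}
By \eqref{eq:temporal} and linearity, a bracket of polynomials in $P$ is known. By \eqref{eq:projection} and continuity, so is every bracket of projections $\Pi_k$. Using $\Pi_k(fe_l)=\hat f(k-l)e_k$ repeatedly, we find
\[
[\Pi_{k_1},\ldots,\Pi_{k_n}]=\hat f(-k_1)\,\hat f(k_1-k_2)\cdots\hat f(k_{n-1}-k_n)\,\hat f(k_n).
\]
Now take $k_i=a_i+\cdots+a_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Given any Borel function $h:\T^d\to[0,1]$, which we think of as a guess for $f$, let
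\[
F(\theta)=\int f(x+\theta)h(x)\,dx=\sum_{k\in\Z^d}\hat f(k)\hat h(-k)e_k(\theta).
\]
The series converges absolutely by the Cauchy--Schwarz inequality, so $F$ is continuous and
\[
\int F^{n+1}=\sum_{a_0+\cdots+a_n=0}\ \prod_{i=0}^n\hat f(a_i)\hat h(-a_i).
\]
These moments are known by Proposition \ref{prop:products}. Since $F\ge0$, so is $\max F=\lim_n(\int F^n)^{1/n}$. The number $\norm f^2=\sum_k\hat f(k)\hat f(-k)$ is known as well. We therefore know
\begin{equation}\label{eq:distance}
\Delta(h)^2:=\min_{\theta\in\T^d}\norm{f(\cdot+\theta)-h}^2=\norm f^2+\norm h^2-2\max F
\end{equation}
for every $h$. Let $A$ output any $h$ with $\Delta(h)=0$. There is one, namely $f$, and every such $h$ is almost everywhere equal to a translate of $f$. (On traces for which this recipe breaks down, let $A$ output $0$.)
\end{proof}

\begin{rem}
The definition does not ask for $A$ to be measurable, but this is easily arranged. Fix an $\mathrm L^2$-dense sequence of guesses. Let $g_1$ be its first member with $\Delta(g_1)<1/2$, and let $g_{j+1}$ be its first member with $\Delta(g_{j+1})<2^{-j-1}$ and $\norm{g_{j+1}-g_j}<2^{-j}$. Such a member exists, because any guess close enough to the translate of $f$ nearest to $g_j$ qualifies. Then $g_j$ converges in $\mathrm L^2$ and almost everywhere to a translate of $f$.
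\end{rem}

\section{Symmetric reconstruction}\label{sec:symmetric}

Under the conditions of Theorem \ref{thm:symmetric}, we still have $\hat\gamma(k)\ne1$ for $k\ne0$, so Proposition \ref{prop:averages} stands. Lemma \ref{lem:poly} now isolates $E_0=\Pi_0$ and $E_k=\Pi_k+\Pi_{-k}$, $k\ge1$, so all brackets of the $E_k$ are known. For $\boldsymbol s\in\R^{n+1}$, put
\[
R(\boldsymbol s)=\int\prod_{i=0}^nf(x+s_i)\,dx+\int\prod_{i=0}^nf(x-s_i)\,dx.
\]
This is unchanged when the $s_i$ are permuted, shifted together, or negated together. The induction in the next proof is taken from \cite[Section 3]{Gross}.

\begin{prop}\label{prop:R}
$R(\boldsymbol s)$ is known for every $\boldsymbol s$.
\end{prop}

\begin{proof}
Let $C_yg(x)=g(x+y)+g(x-y)$. Then $C_yg=\sum_{k\ge0}2\cos(ky)E_kg$ in $\mathrm L^2$ for every $g$. Substituting this into the bracket one argument at a time shows that
\begin{equation}\label{eq:signs}
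2\,[C_{y_1},\ldots,C_{y_n}]=\sum_{\boldsymbol\eps\in\{-1,1\}^n}R\big(0,\ \eps_1y_1,\ \ldots,\ \eps_1y_1+\cdots+\eps_ny_n\big)
\end{equation}
is known. Translation is continuous in $\mathrm L^1$, so $R$ is continuous, and it is enough to treat $\boldsymbol s\in\frac1q\Z^{n+1}$ for each positive integer $q$. We use induction on the diameter $\max_is_i-\min_is_i$. Sort the $s_i$ increasingly, and take $y_i=s_i-s_{i-1}$ in \eqref{eq:signs}. The terms in which all the nonzero $y_i$ receive the same sign equal $R(\boldsymbol s)$. Every other term has a smaller diameter, and so is already known.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
For a guess $h$, let $F_\pm(\theta)=\int f(\theta\pm x)h(x)\,dx$. By Fubini's theorem and Proposition \ref{prop:R}, we know
\[
\int F_+^{n+1}+\int F_-^{n+1}=\int_{\T^{n+1}}R(\boldsymbol s)\prod_{i=0}^nh(s_i)\,d\boldsymbol s.
\]
Taking roots and letting $n\to\infty$ gives the larger of $\max F_+$ and $\max F_-$. Also $\norm f^2=R(0,0)/2$. As in \eqref{eq:distance}, we obtain the distance from $h$ to the nearest function of the form $f(\theta\pm\cdot)$, and we output an $h$ at distance $0$.
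\end{proof}

\section{Example: Brownian motion}\label{sec:brownian}

\begin{proof}[Proof of Corollary \ref{cor:brownian}]
For Brownian motion with drift $v$ we have $\beta_t=0$ and
\[
\hat\gamma_t(k)=e^{-itk\cdot v}e^{-t|k|^2/2}\ne0.
\]
An equality $\hat\gamma_t(k)=\hat\gamma_t(l)$ forces $t(k-l)\cdot v\in2\pi\Z$. If the coordinates of $v$ are rationally independent and $k\ne l$, then $(k-l)\cdot v\ne0$, so this happens for only countably many $t$. Hence Theorem \ref{thm:general} applies for all $t_0$ outside a countable set. If $d=1$ and $v=0$, the coefficients are strictly decreasing in $k\ge0$, and Theorem \ref{thm:symmetric} applies.
\end{proof}

\section{Proof of Lemma \ref{lem:poly}}\label{sec:poly}

\begin{proof}
The set $S$ of values $z_j\ne w$ with $|z_j|>|w|/2$ is finite. Put
\[
p_N(z)=\Big(\frac zw\Big)^N\prod_{b\in S}\frac{z-b}{w-b}.
\]
Then $p_N(w)=1$, $p_N$ vanishes on $S$, and $|p_N|\le C2^{-N}$ on the disc $|z|\le|w|/2$, with $C$ independent of $N$.
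\end{proof}

\begin{rem}
We did not need the infinite Vandermonde lemma \cite[Lemma 9]{Gross}, a form of which is also stated in \cite{Ere}, but it follows at once. Let $z_j\to0$ be distinct and nonzero, let $\sum_j|z_jx_j|<\infty$, and suppose that $\sum_jz_j^ix_j=0$ for all $i\ge1$. Then $\sum_jp_N(z_j)z_jx_j=0$ for every $N$, and taking $w=z_l$ and $N\to\infty$ gives $x_l=0$.
\end{rem}

\section{Other directions and open questions}

Theorems \ref{thm:general} and \ref{thm:symmetric} answer two questions from \cite[Section 6]{Gross}: neither sceneries that are not indicators nor sets with a boundary of positive measure are an obstacle. Two other directions raised there are not covered by our argument.

When eigenvalues repeat, polynomials in $P$ reach only the projections onto whole eigenspaces. For standard Brownian motion, these correspond to the spheres $|k|=\text{const}$.

\begin{question}
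For $d\ge2$, does Brownian motion without drift reconstruct every Borel scenery up to an isometry of $\T^d$?
\end{question}

Lemma \ref{lem:poly} relies on the eigenvalues accumulating at a single point. This fails for purely atomic steps.

\begin{question}
Let $X_t$ be a compound Poisson process with finitely many possible jumps, such that the numbers $\hat D_1(k)$ are distinct. Does $X_t$ reconstruct every Borel scenery, at least when $X_0$ is uniform?
\end{question}

\end{document}
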